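\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\oU}{\overline{U}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oep}{\overline{\epsilon}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\tl}{\widetilde{\lambda}}

\begin{document}

\title{A Short Proof of the Stability and Fluctuation Theorems\\
for One-Dimensional Riccati Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
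Bishop, Del Moral, Kamatani and R\'emillard obtained exponential stability rates and
time-uniform fluctuation estimates for scalar Riccati diffusions. Their stability proof
uses tangent processes, Feynman-Kac formulae and exponential changes of measure. We give a
short proof that needs none of these. It rests on It\^o's formula for a power function and
on the fact that a non-negative local supermartingale has decreasing mean. The fluctuation
estimates follow from the positivity of the solution and variation of constants. One of the
original estimates, an $L^n$-bound with a rate independent of $n$, is false as printed. We
prove it with the original rate for $n=1$ and with a corrected rate for $n>1$, and we show
that a correction is needed for every $n>1$.
\end{abstract}

\section{Introduction}

Fix $A\in\RR$, $R,S>0$, $U,V\geq 0$ and $\epsilon\geq0$, and let $W$ be a Wiener process.
The Riccati diffusion on $\RR_+=[0,\infty[$ is the solution of
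\begin{equation}\label{sde}
dX_t=\Lambda(X_t)\,dt+\epsilon\,\sigma(X_t)\,dW_t,\qquad
\Lambda(x)=2Ax+R-Sx^2,\qquad \sigma(x)=\sqrt{x(U+Vx^2)}.
\end{equation}
We write $\Phi^\epsilon_t(x)$ for the solution started at $x$ and $P_t^\epsilon$ for its
transition semigroup. The deterministic Riccati flow is $\phi_t=\Phi^0_t$. The roots of
$\Lambda$ are
\[
\varpi_-<0<\varpi_+,\qquad S\varpi_\pm=A\pm\lambda/2,\qquad \lambda:=2\sqrt{A^2+RS}.
\]
No condition is placed on the sign of $A$.

\subsection{The Associated Ornstein-Uhlenbeck Process}

Given $\oep\in[0,1]$ and a Wiener process $W'$ independent of $W$, consider
\begin{equation}\label{ou}
dZ_t=(A-SX_t)\,Z_t\,dt+\varsigma_{\oep}(X_t)\,dW'_t,\qquad
\varsigma_{\oep}^2(x):=R+Sx^2+\oep^2\sigma^2(x).
\end{equation}
The solution with $(X_0,Z_0)=(x,z)$ is denoted by $\Psi_t^{(\epsilon,\oep)}(x,z)$. Its
stability is governed by the exponential semigroup
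\[
\Ea^\epsilon_{s,t}(x):=\exp\int_s^t\big(A-S\Phi^\epsilon_u(x)\big)\,du,\qquad
\Ea^\epsilon_t:=\Ea^\epsilon_{0,t}.
\]
In an ensemble Kalman-Bucy filter with $N+1$ particles, $X$ is the sample variance, $Z$ is
the error of the sample mean, $\epsilon=2/\sqrt N$ and $\oep=1/\sqrt{N+1}$; see
\cite{BDKR,BD}.

\subsection{Objectives and Earlier Work}

Our aim is a short, self-contained proof of the main theorem of Bishop, Del Moral, Kamatani
and R\'emillard on contraction and stability \cite[Theorem 2.2]{BDKR}. We also prove their
two companion results, \cite[Theorems 2.1 and 2.3]{BDKR}. Numbering refers to the arXiv
version. These results are surveyed in \cite{BD}, and we know of no later simplification of
their proofs.

\subsubsection{Contraction and Stability}

The proof in \cite{BDKR} differentiates the stochastic flow and represents the derivative
by a Feynman-Kac formula. It then changes measure to auxiliary Riccati diffusions and
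estimates their moments. We work with the original process throughout and check that two
explicit quantities are supermartingales after discounting. One is a power of the distance
between two solutions, measured in the coordinate $x^q/q$. The other is a power of
$\Ea^\epsilon_t$ times a negative power of $X_t$.

Several ingredients are borrowed. The choice of exponents, the use of the
arithmetic-geometric mean inequality, the comparison of moments with deterministic Riccati
flows, and the separate treatment of the first unit of time all come from \cite{BDKR}.
Coupling two solutions and measuring their distance through an increasing test function is
the method of Chen and Wang \cite{CW}. The case $n=1$ of Proposition~\ref{prop-contract} is
an instance of that method; see \cite{BJ,CLW,Cloez} for semigroup versions. Contraction in
$L^p$ under synchronous coupling is studied in other settings in \cite{Mon,Wu}. Lyapunov
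supermartingales are a classical tool for moment stability \cite{Kha}.

The steps we add are the Cauchy-Schwarz argument that extends the coupling estimate to all
moments, and the pathwise inequality \eqref{unweight}, which removes the weight from the
second supermartingale at no cost in the rate.

\subsubsection{Bias and Fluctuations}

The fluctuation proof in \cite{BDKR} interpolates between the two flows and estimates three
derivatives of $\phi_t$. We instead use $X_t\geq0$ to discard the quadratic term in the
error equation. What remains is a stable linear equation, even when $A>0$.

\subsection{Some Preliminary Notation}

Write $\|\xi\|_n=\EE(|\xi|^n)^{1/n}$, and let $\Fa_t$ be the filtration of $(W,W')$. Set
$\oU=U/R$, $\oV=V/S$ and $\imath=2A/\lambda\in\,]-1,1[$. Define
\begin{gather*}
\zeta:=(1+\imath)(1-\imath^2)\oU,\qquad
\zeta_\kappa:=\big(1+\kappa(1+\imath)\big)\big[(1-\imath^2)\oU+(1+\imath)^2\oV\big],\\
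\chi:=\tfrac94\big[(1-\imath)\oU+(1+\imath)\oV\big],
\end{gather*}
and the rates
\[
\hl_\epsilon:=\lambda\Big(1-\frac{\epsilon^2}{2}\zeta\Big),\qquad
\hl_{\epsilon,\kappa}:=\lambda\Big(1-\frac{\epsilon^2}{2}\zeta_\kappa\Big),\qquad
\tl_{\epsilon,n}:=\hl_\epsilon-(n-1)\frac{\epsilon^2}{2}\lambda\chi .
\]
The first two rates are those of \cite{BDKR}, and $\tl_{\epsilon,1}=\hl_\epsilon$.

For $q\in\RR$ let $d_q(x,y):=|\int_x^y u^{q-1}du|\in[0,\infty]$. The associated Wasserstein
distance $\DD_q(\mu_1,\mu_2)$ is the infimum of the mean of $d_q$ over all couplings of
$\mu_1$ and $\mu_2$. Thus $d_{-\imath}$ and $\DD_{-\imath}$ are the distances
$d_{\widehat\sigma}$ and $\DD_{\widehat\sigma}$ of \cite{BDKR}.

Constants $c$ may change from line to line. They may depend on $(A,R,S,U,V)$ and on the
moment order, but not on $t$, $\epsilon$ or $\oep$. Unlike \cite{BDKR}, we do not record
their values. ``For small $\epsilon$'' means for $\epsilon\in[0,\epsilon_\star]$, where
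$\epsilon_\star>0$ depends only on the model and the moment order.

\section{Statement of the Main Results and Article Organisation}

\subsection{A Uniform Bias and Fluctuation Theorem}

For $x\geq0$ put $x_t=\phi_t(x)$ and
\[
\VV_t:=\int_0^t\partial\phi_{t-s}(x_s)\,\sigma(x_s)\,dW_s,\qquad
\WW_t:=\frac12\int_0^t\partial^2\phi_{t-s}(x_s)\,\sigma^2(x_s)\,ds .
\]

\begin{theo}\label{th-fluct}
Let $n\geq1$, $x\geq0$ and $(n-1)\epsilon_0^2\oV<2$. There is a constant
$c=c_n(x,\epsilon_0)$ such that, for all $\epsilon\in[0,\epsilon_0]$ and $t\geq0$, the
process $X_t=\Phi_t^\epsilon(x)$ satisfies $\|X_t\|_n\leq c$ and
\begin{equation}\label{fluct}
\|X_t-x_t\|_n\leq c\,\epsilon,\qquad
\|X_t-x_t-\epsilon\VV_t\|_n\leq c\,\epsilon^2,\qquad
|\EE(X_t)-x_t-\epsilon^2\WW_t|\leq c\,\epsilon^3 .
\end{equation}
Moreover, for small $\epsilon$ and all $\oep\in[0,1]$, $z\in\RR$ and $t\geq0$,
\begin{equation}\label{fluct-Z}
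\big\|\Psi_t^{(\epsilon,\oep)}(x,z)-\Psi_t^{(0,0)}(x,z)\big\|_n\leq
c_n(x,z)\,(\epsilon+\oep^2).
\end{equation}
\end{theo}

In the filtering case $\oep\leq\epsilon/2$, so \eqref{fluct-Z} is the $O(\epsilon)$ bound of
\cite[Theorem 2.1]{BDKR}. The term $\oep^2$ and a restriction on $\epsilon$ also appear in
the detailed version of that bound, \cite[Corollary 6.3]{BDKR}. The end of
Section~\ref{sec-ou} shows that the restriction cannot be dropped.

\subsection{Contraction and Stability Theorems}

\begin{theo}\label{th-stab}
If $\epsilon^2(1+\max(\imath,0))\oU\leq2$, then for all probability measures $\mu_1,\mu_2$
on $\RR_+$ and all $t\geq0$,
\begin{equation}\label{main-a}
\DD_{-\imath}(\mu_1P^\epsilon_t,\mu_2P_t^\epsilon)\leq
e^{-\hl_\epsilon t}\,\DD_{-\imath}(\mu_1,\mu_2).
\end{equation}
Let $n\geq1$. For small $\epsilon$ and all $\oep\in[0,1]$, $t>0$, $x,x_1,x_2\in\RR_+$ and
$z_1,z_2\in\RR$,
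\begin{align}
\|\Ea^\epsilon_t(x)^2\|_n&\leq c_n\,e^{-\hl_{\epsilon,n}t},\label{main-b}\\
\|\Phi^\epsilon_t(x_1)-\Phi^\epsilon_t(x_2)\|_n&\leq
c_n\big[1+(x_1\vee x_2)\wedge t^{-1}\big]^{1+\imath}\,d_{-\imath}(x_1,x_2)\,
e^{-\tl_{\epsilon,n}t},\label{main-c}\\
\big\|\Psi_t^{(\epsilon,\oep)}(x_1,z_1)-\Psi_t^{(\epsilon,\oep)}(x_2,z_2)\big\|_{2n}
&\leq C_n\,\big[\,|z_1-z_2|+1\wedge d_{-\imath}(x_1,x_2)\big]\,
e^{-\hl_{\epsilon,n}t/2}.\label{main-d}
\end{align}
Here $c_n$ does not depend on the initial states, and $C_n$ is a locally bounded function
of them.
\end{theo}

Estimates \eqref{main-a}, \eqref{main-b} and \eqref{main-d} contain the first, second and
fourth assertions of \cite[Theorem 2.2]{BDKR}, with the same rates. The fourth is stated
there for the weaker norm $\|\cdot\|_{n/2}$.

The third assertion is printed there as \eqref{main-c} without the bracket and with the rate
$\hl_\epsilon$ for every $n$. We do not prove that version, because it is false in two
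respects.

First, without the bracket, letting $t\downarrow0$ would give
$|x_1-x_2|\leq c\,d_{-\imath}(x_1,x_2)$, which fails when $x_1=x_2+1\to\infty$. For
$t\geq\upsilon>0$, the range treated in the proof in \cite[Section B.5]{BDKR}, the bracket is
bounded by a constant.

Second, the rate $\hl_\epsilon$ is valid for $n=1$, by \eqref{main-c}, but can fail for any
$n>1$, however small $\epsilon$ is. The argument in \cite[Section B.5]{BDKR} applies an
identity for first moments of the tangent process to its $n$-th moments.

\begin{prop}\label{prop-counter}
Let $n>1$, $R=U=1$, $V=0$ and $A=(S-1)/2$, where $nS+4S^2<(n-1)/8$. For all sufficiently
small $\epsilon>0$ and all $x_1>x_2>0$,
\[
e^{\hl_\epsilon t}\,\|\Phi^\epsilon_t(x_1)-\Phi^\epsilon_t(x_2)\|_n\longrightarrow\infty
\qquad\text{as }t\to\infty .
\]
\end{prop}

The last theorem is \cite[Theorem 2.3]{BDKR}, with $\epsilon^2/2$ improved to $\epsilon^2/4$
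in the rate. When $V=0$, the metric $d_{\sigma_1}$ used there is a constant multiple of
$d_{1/2}$.

\begin{theo}\label{th-poincare}
Let $V=0<U$ and $\epsilon^2\oU\leq2$, and suppose that
$\lambda_\epsilon:=-A+\sqrt{3RS(1-\epsilon^2\oU/4)}>0$. Then
$\DD_{1/2}(\mu_1P_t^\epsilon,\mu_2P_t^\epsilon)\leq e^{-\lambda_\epsilon t}\,
\DD_{1/2}(\mu_1,\mu_2)$. For $\epsilon>0$, the reversible probability measure $\pi_\epsilon$
satisfies
\[
\mathrm{Var}_{\pi_\epsilon}(P_t^\epsilon f)\leq
e^{-2\lambda_\epsilon t}\,\mathrm{Var}_{\pi_\epsilon}(f),\qquad
2\lambda_\epsilon\,\mathrm{Var}_{\pi_\epsilon}(f)\leq
\epsilon^2\,\pi_\epsilon\big(\sigma^2(\partial f)^2\big),
\]
for $f$ in $L^2(\pi_\epsilon)$ and in the domain of the Dirichlet form, respectively.
\end{theo}

Section~\ref{sec-prelim} collects elementary facts. Section~\ref{sec-fluct} treats the
moments and fluctuations of $X$, Section~\ref{sec-stab} its stability, and
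Section~\ref{sec-ou} the process $Z$. The appendix proves Proposition~\ref{prop-counter} and
is not used elsewhere.

\section{Properties of Riccati Flows}\label{sec-prelim}

\subsection{The Deterministic Flow}

The flow $x_t=\phi_t(x)$ moves monotonically towards $\varpi_+$. While $y_t=x_t-\varpi_+$ is
positive it satisfies $\dot y_t\leq-Sy_t^2$. Also $\phi_t(0)$ is increasing, with initial
slope $R$. Hence
\begin{equation}\label{det-bounds}
c\,(t\wedge1)\leq\phi_t(0)\leq\phi_t(x)\leq\varpi_++x\wedge(St)^{-1}.
\end{equation}
Since $\partial_t\log(x_t-\varpi_-)=A-Sx_t+\lambda/2$ and $x_t\leq x_s\vee\varpi_+$ for
$s\leq t$, we also have
\begin{equation}\label{det-exp}
\Ea^0_{s,t}(x)=\frac{x_t-\varpi_-}{x_s-\varpi_-}\,e^{-\lambda(t-s)/2}
\leq c\,e^{-\lambda(t-s)/2}.
\end{equation}

\subsection{The Stochastic Flow}

We use the following standard facts \cite[Sections 5.2 and 5.5]{KS}. The drift $\Lambda$ is
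locally Lipschitz and bounded above, $\Lambda(0)>0=\sigma(0)$, and $\sigma$ is locally
$\frac12$-H\"older. Therefore \eqref{sde} has a unique strong solution, which is
non-negative, non-explosive and Markov, and $x_1\geq x_2$ implies
$\Phi_t^\epsilon(x_1)\geq\Phi^\epsilon_t(x_2)$. By Feller's test, a solution started at
$x>0$ never reaches $0$ if $\epsilon^2\oU\leq2$.

In that case two solutions $X,Y$ with $X_0>Y_0>0$ never meet, because $D=X-Y$ solves the
linear equation
\begin{equation}\label{diff}
dD_t=\big(2A-S(X_t+Y_t)\big)D_t\,dt+\epsilon\,b_tD_t\,dW_t,\qquad
b_t=\frac{\sigma(X_t)-\sigma(Y_t)}{X_t-Y_t},
\end{equation}
whose coefficients are locally bounded in time.

By the \emph{drift} of an It\^o process we mean its $dt$-coefficient. Localisation and
Fatou's lemma show that, for $\gamma\in\RR$,
\begin{equation}\label{super}
\text{if $N_t\geq0$ has drift at most $-\gamma N_t$, then }\
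\EE(N_t)\leq e^{-\gamma t}N_0 .
\end{equation}
For example, $\EE|\Phi^\epsilon_t(x)-\Phi^\epsilon_t(0)|\leq e^{2At}x$. This lets us extend
moment bounds from $x>0$ to $x=0$ by Fatou's lemma.

Let $L=\Lambda\partial+\frac12\epsilon^2\sigma^2\partial^2$ be the generator. Put
$g_q(x)=x^q/q$ for $q\neq0$, and $g_0=\log$. The basic computation is
\begin{equation}\label{power}
Lg_q(x)=x^{q-1}\big(2Ax+R_q-S_qx^2\big),\qquad
(R_q,S_q):=(R,S)+(q-1)\frac{\epsilon^2}{2}\,(U,-V).
\end{equation}

\subsection{Two Elementary Estimates}

All the rates in Theorem~\ref{th-stab} come from the following inequality.

\begin{lem}\label{lem-amgm}
For $u,v\in[0,1]$ and $y>0$,
\[
H_{u,v}(y):=2\imath A+(1+\imath)(1-u)\frac Ry+(1-\imath)(1-v)Sy
\ \geq\ \lambda\big[1-(1-\imath^2)(u+v)\big].
\]
\end{lem}

\begin{proof}
We have $2\imath A=\lambda\imath^2$ and $4RS=\lambda^2(1-\imath^2)$. The last two terms of
$H_{u,v}$ therefore sum to at least $\lambda(1-\imath^2)\sqrt{(1-u)(1-v)}$. Finally,
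$\sqrt{(1-u)(1-v)}\geq(1-u)(1-v)\geq1-u-v$.
\end{proof}

\begin{lem}\label{lem-linear}
Let $m\geq2$ and $d\xi_t=(\alpha_t\xi_t+f_t)\,dt+h_t\,dB_t$, with continuous adapted
coefficients and deterministic $\xi_0$. Assume either that $B=W$ and $\alpha$ is
deterministic, or that $B=W'$ and $\alpha$ depends only on $W$. Suppose that
$K_{s,t}=\exp\int_s^t\alpha_u\,du$ satisfies
$\EE(K_{s,t}^m\mid\Fa_s)\leq C^me^{-m\gamma(t-s)}$. Then
\[
\|\xi_t\|_m\leq c_m\,C\Big[e^{-\gamma t}|\xi_0|+\int_0^te^{-\gamma(t-s)}\|f_s\|_m\,ds
+\Big(\int_0^te^{-2\gamma(t-s)}\|h_s\|_m^2\,ds\Big)^{1/2}\Big].
\]
\end{lem}

\begin{proof}
The process $B$ remains a Wiener process when the whole path of $\alpha$ is added to
$\Fa_0$. In the enlarged filtration,
$\xi_t=K_{0,t}\xi_0+\int_0^tK_{s,t}f_s\,ds+\int_0^tK_{s,t}h_s\,dB_s$. Apply the
Burkholder-Davis-Gundy and Minkowski inequalities, and use
$\|K_{s,t}\theta\|_m\leq Ce^{-\gamma(t-s)}\|\theta\|_m$ for $\Fa_s$-measurable $\theta$.
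\end{proof}

\section{Fluctuation Analysis}\label{sec-fluct}

\subsection{Moment Estimates}

Let $\phi^{[q]}$ be the deterministic Riccati flow with parameters $(A,R_q,S_q)$.

\begin{lem}\label{lem-moments}
If $|q|\geq1$ and $R_q,S_q>0$, then $\EE(\Phi_t^\epsilon(x)^q)\leq\phi_t^{[q]}(x)^q$ for all
$x\geq0$ and $t>0$.
\end{lem}

\begin{proof}
We may take $x>0$. By \eqref{power}, the drift of $X_t^q$ is $F(X_t^q)$, where
\[
F(w)=q\big(2Aw+R_q\,w^{1-1/q}-S_q\,w^{1+1/q}\big).
\]
(If $q\leq-1$, then $R_q>0$ ensures that $0$ is not reached. If $q\geq1$ and $0$ is reached,
apply It\^o's formula to $(X_t+a)^q$ and let $a\downarrow0$.)

The function $F$ is concave in both cases, and $w_t=\phi_t^{[q]}(x)^q$ solves
$\dot w=F(w)$. Thus $X_t^q-w_t$ has drift at most $F'(w_t)(X_t^q-w_t)$, and
$(X_t^q-w_t)\exp(-\int_0^tF'(w_s)\,ds)$ is a local supermartingale started at $0$. It is
bounded below on bounded time intervals, so its mean is at most $0$.
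\end{proof}

Applying \eqref{det-bounds} to $\phi^{[\pm m]}$ gives, for $m\geq1$,
\begin{align}
\|\Phi_t^\epsilon(x)\|_m&\leq c\,(1+x\wedge t^{-1})
&&\text{if }(m-1)\epsilon^2\oV<2,\label{mom+}\\
\|1/\Phi_1^\epsilon(x)\|_m&\leq c
&&\text{if }(m+1)\epsilon^2\oU<2.\label{mom-}
\end{align}
The constants are independent of $x$, and uniform for $\epsilon$ in any compact interval on
which the stated condition holds.

\subsection{Proof of the Fluctuation Estimates (\ref{fluct})}

Constants in this subsection may depend on $x$. We first take $\epsilon$ small. Each bound
below holds for any given order $m\geq2$, and uses \eqref{mom+} for finitely many orders.

Let $\tau_{s,t}:=\partial\phi_{t-s}(x_s)=\Ea^0_{s,t}(x)^2$, which is at most
$c\,e^{-\lambda(t-s)}$ by \eqref{det-exp}. Set
\[
\eta_t:=X_t-x_t,\qquad M_t:=\int_0^t\tau_{s,t}\,\sigma(X_s)\,dW_s,\qquad
r_t:=\eta_t-\epsilon M_t .
\]
By Lemma~\ref{lem-linear}, $\|M_t\|_m\leq c\sqrt{t\wedge1}$. Since $\Lambda$ is quadratic,
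$r_0=0$ and
\begin{equation}\label{remainder}
\dot r_t=\partial\Lambda(x_t)\,r_t-S\eta_t^2
=(2A-Sx_t-SX_t)\,r_t-\epsilon S\,\eta_tM_t .
\end{equation}

\emph{First order.} Use the second form in \eqref{remainder}. As $X_t\geq0$, the coefficient
of $r_t$ is at most $A+(A-Sx_t)$. Hence \eqref{det-exp} gives
\[
|r_t|\leq c\,\epsilon\int_0^te^{-(\lambda/2-A)(t-s)}\,|\eta_sM_s|\,ds,
\qquad\text{where }\lambda/2-A>0 .
\]
The norms $\|\eta_s\|_{2m}$ are bounded by \eqref{mom+}. So
$\|r_t\|_m\leq c\,\epsilon\sqrt{t\wedge1}$, and
\begin{equation}\label{first}
\|\eta_t\|_m\leq c\,\epsilon\sqrt{t\wedge1}.
\end{equation}

\emph{Second order.} The first form in \eqref{remainder} gives
$r_t=-S\int_0^t\tau_{s,t}\,\eta_s^2\,ds$, so $\|r_t\|_m\leq c\,\epsilon^2$. Since $\sigma(y)$
is the Euclidean norm of $(\sqrt{Uy},\sqrt{Vy^3})$,
\[
|\sigma(X_s)-\sigma(x_s)|\leq|\eta_s|\Big(\sqrt{U/x_s}+\tfrac32\sqrt{V(X_s+x_s)}\Big).
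\]
By \eqref{first} and $x_s\geq c\,(s\wedge1)$, the right side has $L^m$-norm at most
$c\,\epsilon$, even when $x=0$. Lemma~\ref{lem-linear} gives
$\|M_t-\VV_t\|_m\leq c\,\epsilon$. Therefore
$\|\eta_t-\epsilon\VV_t\|_m\leq c\,\epsilon^2$.

\emph{Bias.} We have $\EE(M_t)=0$, so
$\EE(\eta_t)=-S\int_0^t\tau_{u,t}\,\EE(\eta_u^2)\,du$. Moreover
\[
|\EE(\eta_u^2)-\epsilon^2\EE(\VV_u^2)|\leq
\|\eta_u-\epsilon\VV_u\|_2\,\|\eta_u+\epsilon\VV_u\|_2\leq c\,\epsilon^3 .
\]
It remains to note that $\WW_t=-S\int_0^t\tau_{u,t}\,\EE(\VV_u^2)\,du$. This follows from
Fubini's theorem and the identities
\[
\EE(\VV_u^2)=\int_0^u\tau_{s,u}^2\,\sigma^2(x_s)\,ds,\qquad
\partial^2\phi_{t-s}(x_s)=-2S\,\tau_{s,t}\int_s^t\tau_{s,u}\,du .
\]

This proves \eqref{fluct} for $\epsilon\leq\epsilon_\star$. For
$\epsilon_\star\leq\epsilon\leq\epsilon_0$, the quantities $\|X_t\|_n$, $x_t$, $\|\VV_t\|_n$
and $|\WW_t|$ are uniformly bounded, so \eqref{fluct} holds with a larger constant.\qed

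\section{Stability Analysis}\label{sec-stab}

\subsection{Contraction Inequalities}

\begin{prop}\label{prop-contract}
Let $\epsilon^2\oU\leq2$, $|q|<1$ and $n\geq1$. Suppose that, for all $y>0$,
\begin{equation}\label{criterion}
-2qA+(1-q)\frac{R_q}{y}+(1+q)S_q\,y-\frac98(n-1)\epsilon^2\Big(\frac Uy+Vy\Big)\geq\gamma .
\end{equation}
Then, for all $x_1,x_2\in\RR_+$ and all probability measures $\mu_1,\mu_2$ on $\RR_+$,
\[
\big\|d_q\big(\Phi_t^\epsilon(x_1),\Phi_t^\epsilon(x_2)\big)\big\|_n
\leq e^{-\gamma t}d_q(x_1,x_2),\qquad
\DD_q(\mu_1P_t^\epsilon,\mu_2P_t^\epsilon)\leq e^{-\gamma t}\,\DD_q(\mu_1,\mu_2).
\]
\end{prop}

\begin{proof}
We may take $x_1>x_2>0$. Let $X>Y$ be the two solutions, $g=g_q$, and
$G_t=g(X_t)-g(Y_t)>0$. It\^o's formula gives
\[
dG_t=-\Big(\int_{Y_t}^{X_t}H\,dg\Big)dt+\epsilon\Big(\int_{Y_t}^{X_t}\beta\,dg\Big)dW_t,
\qquad H:=-\frac{(Lg)'}{g'},\quad\beta:=\frac{(\sigma g')'}{g'} .
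\]
By \eqref{power}, $H(y)$ is the sum of the first three terms in \eqref{criterion}. Also
$y\beta=y\sigma'+(q-1)\sigma$ and $\sigma/2\leq y\sigma'\leq3\sigma/2$. Hence
$\beta^2\leq\frac94\sigma^2/y^2=\frac94(U/y+Vy)$.

The Cauchy-Schwarz inequality gives $(\int\beta\,dg)^2\leq G_t\int\beta^2\,dg$, with both
integrals over $[Y_t,X_t]$. The drift of $G_t^n$ is therefore at most
\[
-nG_t^{n-1}\int_{Y_t}^{X_t}\Big(H-\frac{n-1}{2}\epsilon^2\beta^2\Big)dg
\ \leq\ -n\gamma\,G_t^n .
\]
The first claim follows from \eqref{super}. Integrating it over a coupling of $\mu_1$ and
$\mu_2$ gives the second.
\end{proof}

\begin{proof}[Proof of \eqref{main-a}]
Take $q=-\imath$. Since $S_q\geq S$, the left side of \eqref{criterion} is at least
$H_{u,v}(y)$, where
\[
u=\frac{\epsilon^2}{2}\Big[1+\imath+\frac{9(n-1)}{4(1+\imath)}\Big]\oU,\qquad
v=\frac{\epsilon^2}{2}\,\frac{9(n-1)}{4(1-\imath)}\,\oV .
\]
Here $(1-\imath^2)(u+v)=\frac{\epsilon^2}{2}(\zeta+(n-1)\chi)$. If $u,v\leq1$ and
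$\epsilon^2\oU\leq2$, Lemma~\ref{lem-amgm} shows that
Proposition~\ref{prop-contract} applies with $\gamma=\tl_{\epsilon,n}$. In particular,
\begin{equation}\label{Ln}
\big\|d_{-\imath}\big(\Phi_t^\epsilon(x_1),\Phi_t^\epsilon(x_2)\big)\big\|_n\leq
e^{-\tl_{\epsilon,n}t}\,d_{-\imath}(x_1,x_2).
\end{equation}
The case $n=1$ of the proposition gives \eqref{main-a}.
\end{proof}

\begin{proof}[Proof of \eqref{main-c}]
Let $x_1\geq x_2$, and keep the notation above with $q=-\imath$. Take $\epsilon$ small, so
that in particular $\tl_{\epsilon,2n}\geq0$. We have $X_t-Y_t\leq X_t^{1+\imath}G_t$. By
H\"older's inequality, \eqref{mom+} and \eqref{Ln},
\[
\|X_t-Y_t\|_n\leq\|X_t\|_{4n}^{1+\imath}\,\|G_t\|_{2n}
\leq c\,(1+x_1\wedge t^{-1})^{1+\imath}\,G_0 .
\]
This proves the claim for $t\leq1$. At $t=1$ the prefactor is bounded independently of the
initial states. For $t\geq1$, the Markov property and \eqref{Ln} then give
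\[
\|X_t-Y_t\|_n\leq c\,\|G_{t-1}\|_n\leq c\,e^{-\tl_{\epsilon,n}(t-1)}G_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-poincare}]
For $q=1/2$ and $n=1$, the left side of \eqref{criterion} is
$-A+R_{1/2}/(2y)+3Sy/2\geq\lambda_\epsilon$. This gives the contraction.

The passage to a spectral gap is standard (cf.\ \cite{CW,CLW}). The reversible measure is
the normalised speed measure, with density proportional to
$y^{2/(\epsilon^2\oU)-1}\exp[(4Ay-Sy^2)/(\epsilon^2U)]$. Thus $d_{1/2}^2$ is integrable under
$\pi_\epsilon\otimes\pi_\epsilon$. Any $f\in C_c^\infty(]0,\infty[)$ is $d_{1/2}$-Lipschitz,
so the contraction gives
$\mathrm{Var}_{\pi_\epsilon}(P_t^\epsilon f)\leq c_f\,e^{-2\lambda_\epsilon t}$ for all $t$.
The spectral measure of $f-\pi_\epsilon(f)$ for $-L$ therefore does not charge
$[0,\lambda_\epsilon[$. By density, the spectral gap is at least $\lambda_\epsilon$, which
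is equivalent to each of the two inequalities.
\end{proof}

\subsection{Exponential Semigroups}

The case $\kappa=n$ of the next proposition is \eqref{main-b}.

\begin{prop}\label{prop-exp}
Let $\kappa>0$ and $\delta=\kappa(1+\imath)$. Suppose that
\[
\epsilon_0^2\,\big(1+\max(1,\delta)\big)\oU<2\qquad\text{and}\qquad
\epsilon_0^2\,(1+\delta)\frac{1+\imath}{1-\imath}\,\oV\leq2 .
\]
There is a constant $c=c(\kappa,\epsilon_0)$ such that
$\EE\big(\Ea_t^\epsilon(x)^{2\kappa}\big)\leq c\,e^{-\kappa\hl_{\epsilon,\kappa}t}$ for all
$\epsilon\in[0,\epsilon_0]$, $x\geq0$ and $t\geq0$.
\end{prop}

\begin{proof}
First let $x>0$. Put $K_t=\Ea_t^\epsilon(x)^{2\kappa}$ and $N_t=K_tX_t^{-\delta}$. By
\eqref{power}, the drift of $N_t$ is
\[
N_t\Big[2\kappa(A-SX_t)-\delta\Big(2A+\frac{R_{-\delta}}{X_t}-S_{-\delta}X_t\Big)\Big]
=-\kappa\,H_{u,v}(X_t)\,N_t,
\]
where
\[
u=\frac{\epsilon^2}{2}(1+\delta)\oU,\qquad
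v=\frac{\epsilon^2}{2}(1+\delta)\frac{1+\imath}{1-\imath}\,\oV .
\]
We have $u,v\leq1$ and $(1-\imath^2)(u+v)=\epsilon^2\zeta_\kappa/2$. Lemma~\ref{lem-amgm}
and \eqref{super} give $\EE(N_t)\leq x^{-\delta}e^{-\kappa\hl_{\epsilon,\kappa}t}$.

Next we remove the weight $X_t^{-\delta}$. The function $2(A-Sy)+2\lambda$ is bounded above
on $\RR_+$ and negative for large $y$, so it is at most $c\,y^{-\delta}$ for all $y>0$.
Hence, along each path,
\begin{equation}\label{unweight}
\dot K_t=2\kappa(A-SX_t)K_t\leq-2\kappa\lambda K_t+c\,N_t .
\end{equation}
Integrate this, take expectations, and use $\hl_{\epsilon,\kappa}\leq\lambda$:
\[
\EE(K_t)\leq e^{-2\kappa\lambda t}+c\int_0^te^{-2\kappa\lambda(t-s)}\,\EE(N_s)\,ds
\leq c\,(1+x^{-\delta})\,e^{-\kappa\hl_{\epsilon,\kappa}t}.
\]

Finally, for any $x\geq0$ we have $K_t\leq e^{2\kappa|A|}$ when $t\leq1$. For $t\geq1$,
apply the last estimate from time $1$ onwards. The mean of $X_1^{-\delta}$ is bounded
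uniformly in $x$ by \eqref{mom-} with $m=\max(1,\delta)$.
\end{proof}

\section{Stochastic Ornstein-Uhlenbeck Processes}\label{sec-ou}

Take $\epsilon$ small, so that in particular $\hl_{\epsilon,2n}\geq\lambda/2$. Constants in
this section are locally bounded functions of the initial states.

Proposition~\ref{prop-exp} is uniform in $x$. By the Markov property,
Lemma~\ref{lem-linear} therefore applies with $\alpha=A-SX$, $B=W'$, $m=2\kappa$ and
$\gamma=\hl_{\epsilon,\kappa}/2$, for $\kappa\in\{n,2n\}$. Taking $\kappa=2n$ and using
\eqref{mom+}, we see that every solution of \eqref{ou} is bounded in $L^{4n}$, uniformly in
time.

Let $(X,Z)$ and $(Y,\widetilde Z)$ be two solutions of \eqref{sde} and \eqref{ou}, driven by
the same $(W,W')$, possibly with different noise parameters. Then
\begin{equation}\label{ou-diff}
d(Z_t-\widetilde Z_t)=\big[(A-SX_t)(Z_t-\widetilde Z_t)+f_t\big]dt+h_t\,dW'_t,\qquad
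f_t=-S(X_t-Y_t)\widetilde Z_t,
\end{equation}
where $h_t$ is the difference of the two diffusion coefficients. To estimate $h_t$ we use
\begin{equation}\label{vs}
0\leq\partial\varsigma_{\oep}(y)\leq c\,(1+y),\qquad
0\leq\varsigma_{\oep}-\varsigma_0\leq\oep^2\sigma^2/\sqrt R .
\end{equation}

\subsection{Stability Properties}

\begin{proof}[Proof of \eqref{main-d}]
Let the two solutions have the same noise parameters and start at $(x_1,z_1)$ and
$(x_2,z_2)$. Put $\rho=1\wedge d_{-\imath}(x_1,x_2)$. We claim that, for small $\epsilon$,
\[
\|X_t-Y_t\|_{4n}\leq c\,\rho\,e^{-3\lambda t/4}.
\]
If $\rho<1$, this is \eqref{main-c}, because $\tl_{\epsilon,4n}\to\lambda$ as
$\epsilon\to0$. If $\rho=1$, use \eqref{mom+} for $t\leq2$, and for $t\geq2$ apply
\eqref{main-c} from time $1$. The norm $\|d_{-\imath}(X_1,Y_1)\|_{4n}$ is bounded by
\eqref{mom+} and \eqref{mom-}, since $|g_{-\imath}(y)|\leq c\,(y+1/y)$.

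H\"older's inequality and \eqref{vs} now give
$\|f_s\|_{2n}+\|h_s\|_{2n}\leq c\,\rho\,e^{-3\lambda s/4}$. Apply Lemma~\ref{lem-linear} to
\eqref{ou-diff}, with $m=2n$ and $\gamma=\hl_{\epsilon,n}/2$. Since $\gamma\leq\lambda/2$,
both integral terms are at most $c\,\rho\,e^{-\gamma t}$. This completes the proof of
Theorem~\ref{th-stab}.
\end{proof}

\subsection{Fluctuation Properties}

\begin{proof}[Proof of \eqref{fluct-Z}]
Let both solutions start at $(x,z)$, and let the second have $\epsilon=\oep=0$. By
\eqref{first}, \eqref{vs} and H\"older's inequality,
$\|f_s\|_{2n}+\|h_s\|_{2n}\leq c\,(\epsilon+\oep^2)$. Apply Lemma~\ref{lem-linear} to
\eqref{ou-diff}, with $m=2n$ and $\gamma=\lambda/4$. This completes the proof of
Theorem~\ref{th-fluct}.
\end{proof}

The threshold on $\epsilon$ in \eqref{fluct-Z} must depend on $n$, even when $V=0$. Indeed,
let $A,U,\epsilon>0$, $0<x<A/(2S)$ and $z\neq0$. The diffusion is non-degenerate near $x$, so
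it stays in $]0,A/(2S)[$ up to time $t$ with probability at least $C^{-1}e^{-Ct}$, for some
$C$ independent of $t$. On that event $\Ea_t^\epsilon(x)\geq e^{At/2}$. Given $W$, the
variable $Z_t$ is Gaussian with mean $\Ea_t^\epsilon(x)z$. Hence $\|Z_t\|_n$ is unbounded in
$t$ whenever $nA>2C$.

\appendix

\section{Proof of Proposition~\ref{prop-counter}}

With the given parameters, $\Lambda(y)=(1-y)(1+Sy)$, $\lambda=1+S$ and
$\zeta=8S^2/(1+S)^3$. In particular,
\begin{equation}\label{claimed}
\hl_\epsilon\geq1+S-4S^2\epsilon^2 .
\end{equation}
Let $X>Y$ be the two solutions and $D=X-Y$. In \eqref{diff} we have
$b_t=1/(\sqrt{X_t}+\sqrt{Y_t})$.

We use the usual entropy lower bound. Put $k=n/2$, and let $\QQ$ have density
$\exp(k\epsilon W_t-k^2\epsilon^2t/2)$ on $\Fa_t$. Under $\QQ$, the process
$W_t-k\epsilon t$ is a Wiener process, and \eqref{sde} acquires the extra drift
$k\epsilon^2\sqrt y$. Jensen's inequality gives
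\begin{equation}\label{entropy}
\log\|D_t\|_n\geq\EE_\QQ(\log D_t)-\frac{k^2\epsilon^2t}{2n}.
\end{equation}

The new drift is at most $(1+S)(1-y)+k\epsilon^2(1+y)/2$. Therefore
\[
\limsup_{t\to\infty}\EE_\QQ(X_t)\leq\frac{1+S+k\epsilon^2/2}{1+S-k\epsilon^2/2}
\leq1+k\epsilon^2+O(\epsilon^4).
\]
The extra drift only lowers the drift of $1/Y_t$. So the proof of Lemma~\ref{lem-moments}
still gives $\EE_\QQ(1/Y_t)\leq1/\phi_t^{[-1]}(x_2)$, which is bounded in $t$ and tends to
$1+O(\epsilon^2)$. Since $1/(2\sqrt{X_t})\leq b_t\leq1/(2\sqrt{Y_t})$, these bounds and
Jensen's inequality yield
\[
\liminf_{t\to\infty}\EE_\QQ(b_t)\geq\tfrac12-O(\epsilon^2),\qquad
\limsup_{t\to\infty}\EE_\QQ(b_t^2)\leq\tfrac14+O(\epsilon^2).
\]
The error terms do not depend on $x_1$ or $x_2$.

By \eqref{diff} and It\^o's formula, whose stochastic integral is square integrable here,
\[
\EE_\QQ(\log D_t)=\log D_0+\int_0^t\EE_\QQ\Big[S-1-S(X_s+Y_s)+k\epsilon^2b_s
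-\frac{\epsilon^2}{2}b_s^2\Big]ds .
\]
Using $Y_s\leq X_s$ and \eqref{entropy}, we obtain
\begin{align*}
\liminf_{t\to\infty}\frac1t\log\|D_t\|_n
&\geq-(1+S)+\epsilon^2\Big(-2Sk+\frac k2-\frac18-\frac{k^2}{2n}\Big)-O(\epsilon^4)\\
&=-(1+S)+\epsilon^2\Big(\frac{n-1}{8}-nS\Big)-O(\epsilon^4).
\end{align*}
By \eqref{claimed} and the assumption on $S$, this exceeds $-\hl_\epsilon$ for all
sufficiently small $\epsilon>0$.\qed

\end{document}
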